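\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\mR{{\mathcal R}}
\def\mI{{\mathcal I}}
\def\x{{\mathbf x}}
\def\z{{\mathbf z}}
\def\bth{\boldsymbol{\theta}}
\def\p{\partial}
\def\CT{\mathrm{CT}}
\def\WF{\mathrm{WF}}
\def\ssu{\operatorname{sing\,supp}}

\title{An Elementary Proof and a Correction of the Characterization of
Metal Artifacts in X-ray Computed Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park, Choi and Seo gave two necessary conditions for streaking artifacts in
X-ray computed tomography, in terms of the Radon transform $g$ of the
characteristic function of the metal region. The first is
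$\WF(g^2)\nsubseteq\WF(g)$. The second is that $g$ has two independent singular
directions at the streak. We give an elementary proof for every region with smooth
boundary, using the Morse lemma, Sard's theorem and the Cauchy--Schwarz inequality.
The first condition holds as stated. The second needs an exception for lines whose
only tangency is at a point of zero curvature. The exception cannot be removed: the
strictly convex region $x_1^4+x_2^4<1$ produces four streaks that violate the
original statement. We also give extensions to regions with corners.
\end{abstract}

\section{Introduction}

In X-ray computed tomography (CT), an image is computed by filtered back-projection
(FBP) from the attenuation of X-rays along lines. Since FBP inverts the Radon
transform $\mR$, it is exact only for data that are line integrals of one function.
Metal absorbs different energies at very different rates. The data then depend
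nonlinearly on the length of metal that a ray crosses, and streaks appear in the image.

Park, Choi and Seo \cite{PCS} modeled a streak as a line contained in the singular
support of the reconstructed image. Let $D$ be the metal region and $g=\mR\chi_D$, and
write $\Sigma_{(\varphi,s)}(g)$ for the fiber of the wavefront set $\WF(g)$ over the
line $L_{\varphi,s}$. Their main theorem \cite[Theorem 1]{PCS}, which we quote from
the arXiv version, does not specify the regularity of $D$ and makes two assertions:
\begin{itemize}
\item[(I)] if there is a streak, then $\WF(g^2)\nsubseteq\WF(g)$;
\item[(II)] if $L_{\varphi,s}$ is a streak, then
$\dim(\mathrm{Span}[\Sigma_{(\varphi,s)}(g)])=2$.
\end{itemize}

Our purpose is to give a simple proof of this theorem. It cannot be proved verbatim,
because \emph{assertion (II) is false}, even for a strictly convex region with
real-analytic boundary (Theorem \ref{th:convex}). The argument in \cite{PCS} rests on a
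formula for $\WF(g^2)$ drawn from the product theorem for distributions. That theorem
gives only an inclusion, and it requires that $\WF(g)$ contain no pair of opposite
covectors, which fails at every singular point of a real function.

For every region with smooth boundary, we prove (I) as stated, and we prove (II) with
one exception: a line that is tangent to $\p D$ only once, at a point of zero curvature
(Theorem \ref{th:main}). No convexity, finite-order contact or general position is
assumed. For regions with corners we prove the corrected (II) in general, and (I) under
an additional hypothesis (Section \ref{sec:corners}). Rougher regions are not treated.

The proof has three ingredients. Near an ordinary tangent line, $g$ is smooth along a
family of curves, and so is any smooth function of $g$. By Sard's theorem, almost every
point of such a line lies on no exceptional line, so the exceptional lines need no
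analysis. These two facts give the corrected (II). For (I) and for the counterexample
we differentiate a back-projection twice across a support line. The main term has a
sign, so there is no cancellation to rule out.

The closest earlier proofs are the following. Palacios, Uhlmann and Wang \cite{PUW}
treated strictly convex boundaries and corners, for polynomial truncations of the
nonlinearity, by building an algebra of paired Lagrangian distributions. Wang and Zou
\cite{WZ} treated smooth nonconvex regions with simple inflection points and no triple
tangents, using conormal spaces adapted to cusps. They identified inflectional tangents
as a further source of streaks, so the observation that zero curvature matters is
theirs. Wang \cite{W} and Katsevich \cite{K} computed singularities on double tangents,
and \cite{C,WK} study other geometries. Our Lemma \ref{lem:regular} is known in
substance from \cite{PUW,WZ,K}, and its proof is the simplest case of the tangential
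regularity argument of Melrose and Ritter \cite{MR}. We do not know of an earlier proof
of (I) for all smooth regions, or of Theorem \ref{th:convex}.

\section{Mathematical Framework}

Let $\bth=(\cos\varphi,\sin\varphi)$, $\bth^\perp=(-\sin\varphi,\cos\varphi)$ and
$L_{\varphi,s}=\{\x:\x\cdot\bth=s\}$. We regard functions of $(\varphi,s)$ that are
invariant under $(\varphi,s)\mapsto(\varphi+\pi,-s)$ as functions of lines, and write
$\Sigma_L$ for $\Sigma_{(\varphi,s)}$ when $L=L_{\varphi,s}$. The Radon transform
$\mR f$ integrates $f$ over lines, and
\[
\mR^*h(\x)=\int_{-\pi}^{\pi}h(\varphi,\x\cdot\bth)\,d\varphi .
\]
With $\mI^{-1}$ the Fourier multiplier $|\omega|$ in $s$, the FBP formula is
$f=\frac1{4\pi}\mR^*\mI^{-1}\mR f$ \cite{N}.

As in \cite{PCS}, the attenuation at energy $E$ is $f_E=f_{E_0}+\alpha(E-E_0)\chi_D$ with
$\alpha\ne0$, and the spectrum is uniform on $[E_0-\delta,E_0+\delta]$. Beer's law gives
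the data
\[
P=\mR f_{E_0}-F(g),\qquad
F(t)=\ln\Big(\frac1{2\delta}\int_{-\delta}^{\delta}e^{-\alpha Et}\,dE\Big)
=\ln\frac{\sinh(\alpha\delta t)}{\alpha\delta t},
\]
and the reconstructed image is $f_\CT=\frac1{4\pi}\mR^*\mI^{-1}P$. The function $F$ is
smooth and $F(0)=0$. Also $F''>0$, since $F''(t)$ is the variance of $\alpha E$ for the
density proportional to $e^{-\alpha Et}$ on $[-\delta,\delta]$. We assume:
\begin{itemize}
\item[A1.] $f_{E_0}$ is a distribution with compact support.
\item[A2.] Except in Section \ref{sec:corners}, $D$ is a \emph{smooth region}: a bounded
open set whose boundary consists of finitely many disjoint $C^\infty$ simple closed
curves, with $D$ on one side of each.
\end{itemize}

The filter plays no part in the location of singularities.

\begin{proposition}\label{prop}
$\ssu(f_\CT-f_{E_0})=\ssu\mR^*F(g)$.
\end{proposition}

\begin{proof}
The Fourier slice theorem gives $\mI^{-1}\mR=\mR(-\Delta)^{1/2}$ on test functions. By
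duality, $f_\CT-f_{E_0}=-\frac1{4\pi}(-\Delta)^{1/2}\mR^*F(g)$, and $\mR^*F(g)$ is bounded.
The operator $(-\Delta)^{1/2}$ preserves the singular support of a bounded function,
because it is elliptic and its kernel, a multiple of $|\x|^{-3}$ off the origin, is
integrable at infinity with all its derivatives.
\end{proof}

We use three standard linear facts; see \cite[Chapter 8]{H} and \cite{Q}. Here $f$ and $h$
are compactly supported distributions and $\lambda$ ranges over $\R\setminus\{0\}$.
\begin{itemize}
\item[W1.] $\WF(\chi_D)$ is the set of nonzero conormals to $\p D$.
\item[W2.] $\Sigma_{(\varphi,s)}(\mR f)=\{\lambda(-\x\cdot\bth^\perp,1):
\x\in L_{\varphi,s},\ (\x,\lambda\bth)\in\WF(f)\}$.
\item[W3.] If $\z\in\ssu\mR^*h$, then
$\lambda(-\z\cdot\bth^\perp,1)\in\Sigma_{(\varphi,s)}(h)$ for some $\lambda$ and some line
$L_{\varphi,s}$ through $\z$.
\end{itemize}
Call a point at which $L$ is tangent to $\p D$ a \emph{contact} of $L$. By W1 and W2,
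\begin{equation}\label{sigma}
\Sigma_{(\varphi,s)}(g)=\{\lambda(-\x\cdot\bth^\perp,1):\x\text{ is a contact of }
L_{\varphi,s}\}.
\end{equation}
Comparing this with W3, we obtain:
\begin{equation}\label{back}
\begin{gathered}
\text{if $\z\notin\p D$ and $\Sigma_L(h)\subseteq\Sigma_L(g)$ for all lines $L$ through $\z$,}\\
\text{then $\mR^*h$ is smooth near $\z$.}
\end{gathered}
\end{equation}

\section{Main Results}

\begin{definition}
A line is a \emph{streaking artifact} if it is contained in $\ssu f_\CT$ \cite{PCS}. A line
is \emph{regular} if it has no contact, or has exactly one contact and $\p D$ has nonzero
curvature there. Otherwise it is \emph{irregular}. A \emph{support line} is a line that
meets $\overline D$ and has $D$ on one side.
\end{definition}

\begin{theorem}\label{th:main}
Let $D$ be a smooth region.
\begin{itemize}
\item[\rm(i)] If $f_\CT$ has a streaking artifact, then
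$\WF((\mR\chi_D)^2)\nsubseteq\WF(\mR\chi_D)$.
\item[\rm(ii)] If $L_{\varphi,s}$ is a streaking artifact, then
\begin{equation}\label{dim}
\dim(\mathrm{Span}[\Sigma_{(\varphi,s)}(\mR\chi_D)])=2,
\end{equation}
unless $L_{\varphi,s}$ has exactly one contact and the curvature of $\p D$ vanishes there.
\end{itemize}
\end{theorem}

The geometric meaning is as follows. By \eqref{sigma}, condition \eqref{dim} says that the
line has at least two contacts. Thus (ii) says that every streaking artifact is irregular,
and it is exactly (II) when the curvature of $\p D$ never vanishes. Part (ii) needs only
the first two lemmas below.

\begin{lemma}\label{lem:regular}
If $L$ is regular and $N\in C^\infty(\R)$, then $\Sigma_L(N(g))\subseteq\Sigma_L(g)$.
\end{lemma}

\begin{proof}
The value of $g$ on a line is the sum of the coordinates $\x\cdot\bth^\perp$ of the points
where the line leaves $D$, minus the sum for the points where it enters. Transversal
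crossings depend smoothly on $(\varphi,s)$, so $g$ is smooth near a line with no contact.

Suppose that $L$ has one contact. There the function $\x\cdot\bth$ has a nondegenerate
critical point on $\p D$. By the Morse lemma with parameter $\varphi$, the nearby arc has a
smooth parametrization $\rho\mapsto\x(\varphi,\rho)$ with
\[
\x(\varphi,\rho)\cdot\bth=p(\varphi)+\varepsilon\rho^2,\qquad\varepsilon=\pm1 .
\]
The tangents of this arc are the lines $s=p(\varphi)$, with contact $\x(\varphi,0)$. Since
$\p_\varphi\x(\varphi,0)$ is tangent to the arc, and so orthogonal to $\bth$,
\begin{equation}\label{slope}
p'(\varphi)=\x(\varphi,0)\cdot\bth^\perp .
\end{equation}
In the coordinates $\varphi$ and $r=\varepsilon(s-p(\varphi))$, we have near $L$
\begin{equation}\label{local}
g=g_0(\varphi,r)\pm\big[\x(\varphi,\sqrt{r_+})-\x(\varphi,-\sqrt{r_+})\big]\cdot\bth^\perp,
\end{equation}
where $r_+=\max(r,0)$ and the smooth term $g_0$ comes from the other crossings. All
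$\varphi$-derivatives of \eqref{local} at fixed $r$ are locally bounded. By the chain rule
the same is true of $N(g)$. Integration by parts in $\varphi$ in the localized Fourier
transform shows that $\Sigma_L(N(g))$ contains only multiples of $dr$, that is, of
$(-p',1)$. By \eqref{slope} and \eqref{sigma}, these belong to $\Sigma_L(g)$.
\end{proof}

\begin{lemma}\label{lem:sard}
For any line $L$, almost every point of $L$ lies on no irregular line other than $L$.
\end{lemma}

\begin{proof}
Parametrize $\p D$ by arc length $\gamma(\tau)$. Where $\gamma'$ is not parallel to $L$, the
tangent meets $L$ at a point $T=\gamma+\mu\gamma'$ that is smooth in $\tau$. If
$\gamma''(\tau)=0$, then $T'(\tau)$ is parallel to both $\gamma'(\tau)$ and $L$, so it is zero.
By Sard's theorem, the tangents at points of zero curvature, other than $L$, meet $L$ in a
null set.

The points of nonzero curvature are covered by countably many arcs with tangents
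$s=p_j(\varphi)$, as above. A line with two such contacts is a zero of some $p_i-p_j$, and
this zero is simple by \eqref{slope}. Hence there are only countably many such lines.
\end{proof}

\begin{lemma}\label{lem:support}
Let $N$ be smooth with $N''>0$. Let $L$ be an irregular support line of a smooth region $D$,
and let $\z\in L$ have all contacts of $L$ strictly on one side. Then there is a smooth
cutoff $\psi$, equal to $1$ near $L$ and supported in any prescribed neighborhood of $L$ in
the space of lines, such that $\mR^*(\psi N(g))$ is not smooth near $\z$.
\end{lemma}

\begin{proof}
Choose coordinates with $\z$ the origin, $L$ the $x_1$-axis, $D\subseteq\{x_2>0\}$, and the
contacts in $\{x_1>0\}$. Near the contacts, $D$ is the region above a smooth graph. So there
are a compact interval $J\subset(0,\infty)$ and a smooth function $\sigma\ge0$ on $\R$, equal
to a positive constant outside $J$, such that for small $|a|$ and $|b|$,
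\[
(x,ax+b)\in D\iff x\in J\ \text{ and }\ x\sigma(x)<ax+b .
\]
The zeros of $\sigma$ are the contacts. With $H$ the Heaviside function, put
\[
G_k(a,b)=\int_Jx^{-k}H\big(ax+b-x\sigma(x)\big)\,dx,\qquad k=0,1,2 .
\]
On the line $x_2=ax_1+b$ we have $g=wG_0$, where $w=\sqrt{1+a^2}$. Take
$\psi=\psi_1(a)\psi_2(b)$, where $\psi_1,\psi_2\ge0$ have small supports and equal $1$ on an
interval $[-A,A]$. For $|b|<A$, the value of $\mR^*(\psi N(g))$ at $(0,b)$ is
\[
U(b)=\int\Phi\big(a,G_0(a,b)\big)\,da,\qquad \Phi(a,t)=2\psi_1(a)\,w^{-2}N(wt).
\]
The back-projection is continuous by dominated convergence, since all but countably many
lines through a point meet $\p D$ in a null set. It therefore suffices to show that $U$ is
not $C^2$ near $0$. Suppose that it is.

\smallskip\noindent\emph{An upper bound for $U''$.}
First replace $H$ by a nondecreasing mollification. Write $G_k'=\p_aG_k$. Then
$\p_bG_0=G_1'$ and $\p_b^2G_0=G_2''$. Also
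$G_k'=\int_Jx^{1-k}H'(ax+b-x\sigma(x))\,dx\ge0$, so the Cauchy--Schwarz inequality gives
\[
Q:=G_0'G_2'-(G_1')^2\ge0 .
\]
One integration by parts yields
\[
U''=\int\big(\Phi_{tt}(G_1')^2+\Phi_tG_2''\big)\,da
=-\int\Phi_{tt}\,Q\,da-\int\Phi_{at}\,G_2'\,da .
\]
The last integral is bounded, because $G_2$ is bounded and monotone in $a$. Moreover
$\Phi_{tt}=2\psi_1N''(wG_0)$ is nonnegative, and has a positive lower bound for $|a|\le A$.
Hence, for every compact $K\subset(0,A)$,
\begin{equation}\label{concave}
U''(b)\le C-c\int_KQ(a,b)\,da,
\end{equation}
with $C,c>0$ independent of $K$ and of the mollification.

Let $K$ consist of regular values of $\sigma$. Near $K\times\{0\}$ the original $G_k$ are
smooth, and the mollified ones, which are their convolutions in $b$, converge to them with
all derivatives. The mollified $U$ converges boundedly to the original one. So
\eqref{concave} holds for the original functions near $b=0$, first as distributions and then
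pointwise. The regular values form an open set of full measure. Setting $b=0$ and exhausting
this set, we get
\begin{equation}\label{finite}
\int_0^AQ(a,0)\,da<\infty .
\end{equation}

\smallskip\noindent\emph{A lower bound for $Q$.}
Let $a\in(0,A)$ be a regular value. Then $G_k'(a,0)=\sum_{\sigma(x)=a}x^{-k}/|\sigma'(x)|$.
Let $x_-<x_+$ be the extreme roots of $\sigma=a$, which enclose the contacts, and let
$d=x_+-x_-$. By Lagrange's identity,
\[
Q(a,0)=\sum_{\substack{x<y\\ \sigma(x)=\sigma(y)=a}}
\frac{(1/x-1/y)^2}{|\sigma'(x)\sigma'(y)|}
\ \ge\ \frac{c_1d^2}{|\sigma'(x_-)\sigma'(x_+)|},\qquad c_1=(\max J)^{-4}.
\]
Since $L$ is irregular, there is $M>0$, independent of $a$, with
\[
|\sigma''|\le Md^2\quad\text{on }[x_--d,\,x_++d].
\]
Indeed, if there are two contacts, then $d$ is bounded below. If there is just one contact
$x_0$, then $\sigma''(x_0)=0$, and $\sigma\ge0$ forces $\sigma'''(x_0)=0$, so
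$\sigma''=O((x-x_0)^2)$.

As $\sigma'$ vanishes at a contact, $|\sigma'(x_\pm)|\le Md^3$. Thus
$h_\pm=-\sigma'(x_\pm)/(Md^2)$ satisfies $|h_\pm|\le d$, and Taylor's formula gives
\[
0\le\sigma(x_\pm+h_\pm)\le a-\frac{\sigma'(x_\pm)^2}{2Md^2}.
\]
(This is the usual proof of Glaeser's inequality \cite{G}.) Therefore
$Q(a,0)\ge c_1/(2Ma)$, which contradicts \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(ii) Let $L$ be regular. By Lemma \ref{lem:sard}, some point $\z\in L$ outside
$\p D\cup\operatorname{supp}f_{E_0}$ lies only on regular lines. By Lemma \ref{lem:regular},
\eqref{back} and Proposition \ref{prop}, $f_\CT$ is smooth near $\z$. So $L$ is not a
streaking artifact.

(i) By (ii), $D$ has an irregular line. We claim that some irregular line $L$ of $D$ is an
irregular \emph{support} line of a smooth region $\tilde D$ such that
\begin{equation}\label{peel}
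g=g_0\pm\mR\chi_{\tilde D}\ \text{ near $L$, with $g_0$ smooth.}
\end{equation}
We use induction on the number of boundary curves. If $D$ has an irregular support line, take
$\tilde D=D$. Otherwise each support line meets $\overline D$ in one point. The boundary of
the convex hull $\Omega$ of $\overline D$ then lies in $\p D$, so it is one of the boundary
curves. The set $D_1=\operatorname{int}\Omega\setminus\overline D$ is a smooth region with one
curve fewer, and $g=\mR\chi_\Omega-\mR\chi_{D_1}$. The tangents of $\p\Omega$ are regular for
$D$ and miss $\overline{D_1}$. Hence $D$ and $D_1$ have the same irregular lines, and
$\mR\chi_\Omega$ is smooth near each of them. The induction hypothesis for $D_1$ proves the
claim.

Now suppose that $\WF(g^2)\subseteq\WF(g)$. By \eqref{peel},
$(\mR\chi_{\tilde D})^2=g^2-2g_0g+g_0^2$ near $L$. For every cutoff $\psi$ supported close to
$L$, it follows that $\WF(\psi(\mR\chi_{\tilde D})^2)\subseteq\WF(g)$. By \eqref{back},
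$\mR^*(\psi(\mR\chi_{\tilde D})^2)$ is smooth off $\p D$. This contradicts Lemma
\ref{lem:support} for $\tilde D$, with $N(t)=t^2$ and $\z$ far out on $L$.
\end{proof}

The same lemmas determine all streaks of a strictly convex region, by which we mean a convex
region whose boundary contains no segment.

\begin{theorem}\label{th:convex}
Let $D$ be a strictly convex smooth region, and suppose that $\ssu f_{E_0}$ meets each line in
a nowhere dense subset of that line. Then the streaking artifacts of $f_\CT$ are exactly the
tangents to $\p D$ at points of zero curvature.
\end{theorem}

\begin{proof}
These tangents are the irregular lines, so there is no other streaking artifact. Let $L$ be
one of them. It is a support line with one contact. By Lemma \ref{lem:sard}, the points
$\z\in L$ that lie outside $\p D\cup\ssu f_{E_0}$ and on no other irregular line are dense in
$L$. For such $\z$, take $\psi$ from Lemma \ref{lem:support} with $N=F$. Then
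$\mR^*(\psi F(g))$ is not smooth near $\z$, while $\mR^*((1-\psi)F(g))$ is smooth there by
Lemma \ref{lem:regular} and \eqref{back}. By Proposition \ref{prop}, $\z\in\ssu f_\CT$. Since
the singular support is closed, it contains $L$.
\end{proof}

For example, take $D=\{x_1^4+x_2^4<1\}$ and $f_{E_0}=\beta\chi_D$ with $\beta>|\alpha|\delta$.
This satisfies the standing assumptions of \cite{PCS}. The four lines $x_1=\pm1$, $x_2=\pm1$
are streaking artifacts, and by \eqref{sigma} the dimension in \eqref{dim} is $1$ for each.
\emph{This disproves} (II). It also shows that \cite[Theorem 2]{PCS}, on the absence of streaks
for strictly convex regions, needs a curvature hypothesis.

\section{Corners as a Further Cause of Streaking Artifacts}\label{sec:corners}

We now allow each boundary curve to consist of finitely many arcs, smooth up to their ends,
which meet at corners with distinct tangent lines. A corner lying on $L$ counts as a contact of
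$L$. A contact is \emph{nondegenerate} if it is a smooth point of nonzero curvature, or a corner
at which $L$ is tangent to neither arc. A line is now \emph{regular} if it has no contact, or
has exactly one and this contact is nondegenerate.

Near a corner, $\chi_D$ or $1-\chi_D$ equals $H(y_1)H(y_2)$ in suitable coordinates. So
$\WF(\chi_D)$ contains every direction there, and \eqref{sigma} and \eqref{back} remain valid.

\begin{corollary}\label{cor:one}
For such a region, every streaking artifact satisfies \eqref{dim}, unless it has exactly one
contact and this contact is degenerate. In particular, {\rm(II)} holds without exception for
polygons.
\end{corollary}

\begin{proof}
At a nondegenerate corner $\x_0$, put $p(\varphi)=\x_0\cdot\bth$ and $r=s-p(\varphi)$, so that
$p'=\x_0\cdot\bth^\perp$ as in \eqref{slope}. Each of the two arcs is crossed for one sign of
$r$, at a point that is smooth in $(\varphi,r)$ up to $r=0$. Their contribution to $g$ therefore
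has bounded $\varphi$-derivatives at fixed $r$, and Lemma \ref{lem:regular} follows as before.
In Lemma \ref{lem:sard}, add these functions $p$ to the family $p_j$, and note that only
finitely many lines are tangent to an arc at a corner. The proof of Theorem \ref{th:main}(ii) now
applies unchanged. For a polygon, a line with a degenerate contact contains a side, so it has
more than one contact.
\end{proof}

\begin{corollary}\label{cor:two}
If some line $L$ has exactly two contacts, both nondegenerate, then $\WF(g^2)\nsubseteq\WF(g)$.
In particular, {\rm(I)} holds for such a region.
\end{corollary}

\begin{proof}
By \eqref{slope}, the functions $r_1,r_2$ attached to the two contacts are coordinates near $L$.
There
\[
g=g_0+B_1\,(r_1)_+^{\nu_1}+B_2\,(r_2)_+^{\nu_2},
\]
with $g_0,B_1,B_2$ smooth and $B_1B_2\ne0$. At a smooth contact $\nu_j=\frac12$, because the
bracket in \eqref{local} is a smooth odd function of $\sqrt{r_+}$ whose $\bth^\perp$-component has
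nonzero derivative at $0$. At a corner $\nu_j=1$, because the contribution is continuous and
piecewise smooth, and the two arcs have different slopes. The cross term
$2B_1B_2(r_1)_+^{\nu_1}(r_2)_+^{\nu_2}$ of $g^2$ is a nonvanishing multiple of a tensor product of
two singular functions, so it is singular in the direction $dr_1+dr_2$. The other terms of $g^2$,
and $g$ itself, are singular only in the directions $\pm dr_1$ and $\pm dr_2$.
\end{proof}

Corollary \ref{cor:two} applies to every convex polygon with at least four vertices, by taking a
diagonal. It also applies to the quarter disc considered in \cite{PCS}, by taking the chord of its
arc.

\section{Remarks and Discussion}

The proof of Theorem \ref{th:main}(i), together with Lemma \ref{lem:regular} for $N(t)=t^2$,
identifies the smooth regions with $\WF(g^2)\subseteq\WF(g)$. They are those with no irregular
line, that is, those bounded by nested convex curves of nonvanishing curvature.

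Only the smoothness of $F$ enters Theorem \ref{th:main}, so no power series is needed. Theorem
\ref{th:convex} uses in addition that $F''>0$. The concavity behind \eqref{concave} is akin to the
convexity of shadow systems in convex geometry \cite{RS}.

The argument locates streaks but does not measure their strength, which is the purpose of the finer
calculus in \cite{PUW,WZ,W,K}. We have not proved (I) for piecewise smooth regions outside the scope
of Corollary \ref{cor:two}, and we do not know whether it holds for arbitrary bounded measurable sets.

\begin{thebibliography}{99}

\bibitem{C} H. Chihara, Microlocal analysis of $d$-plane transform on the Euclidean space,
arXiv:2108.11067.

\bibitem{G} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable,
\emph{Ann. Inst. Fourier} 13 (1963), 203--210.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
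Springer, 1983.

\bibitem{K} A. Katsevich, Analysis of beam hardening streaks in tomography, arXiv:2505.03095.

\bibitem{MR} R. Melrose and N. Ritter, Interaction of nonlinear progressing waves for semilinear
wave equations, \emph{Ann. of Math.} 121 (1985), 187--213.

\bibitem{N} F. Natterer, \emph{The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.

\bibitem{PUW} B. Palacios, G. Uhlmann and Y. Wang, Quantitative analysis of metal artifacts in X-ray
tomography, \emph{SIAM J. Math. Anal.} 50 (2018), 4914--4936.

\bibitem{PCS} H. S. Park, J. K. Choi and J. K. Seo, Characterization of metal artifacts in X-ray
computed tomography, arXiv:1406.0318 (2014). A later version appeared in
\emph{Comm. Pure Appl. Math.} 70 (2017); statements and numbering here refer to the arXiv text.

\bibitem{Q} E. T. Quinto, Singularities of the X-ray transform and limited data tomography in $\R^2$
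and $\R^3$, \emph{SIAM J. Math. Anal.} 24 (1993), 1215--1225.

\bibitem{RS} C. A. Rogers and G. C. Shephard, Some extremal problems for convex bodies,
\emph{Mathematika} 5 (1958), 93--102.

\bibitem{W} Y. Wang, Identification of nonlinear beam-hardening effects in X-ray tomography,
arXiv:2304.05320.

\bibitem{WZ} Y. Wang and Y. Zou, Streak artifacts from nonconvex metal objects in X-ray tomography,
\emph{Pure Appl. Anal.} 3 (2021), 295--318.

\bibitem{WK} J. W. Webber and A. Katsevich, Microlocal analysis of non-linear artifacts in cone beam CT,
arXiv:2608.19233.

\end{thebibliography}
\end{document}
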